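\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\p}{\mathbf{p}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\hor}{\mathrm{h}}
\newcommand{\ver}{\mathrm{v}}

\begin{document}

\title{Irregular but not fractal: diffusion\\ in the phase-locked bouncing ball billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the bouncing ball billiard a particle falls under gravity and collides
inelastically with a vibrating row of circular arcs. Simulations by M\'aty\'as
and Klages suggested that its diffusion coefficient is a fractal function of the
vibration frequency. We study this question for the exact equations of motion,
in the regime where the particle is phase locked, the arcs are shallow and the
jumps are high compared with the radius of the arcs. We prove that diffusion is
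normal and that, for almost every vibration amplitude, the diffusion coefficient
is an absolutely continuous function of the frequency. Its graph therefore has
finite length and a tangent almost everywhere. We also prove that the length of
the rescaled graph and its number of maxima diverge, in every frequency interval,
when the corrugation and the tangential restitution tend to zero. The smoothing
is caused by the small fluctuations of the collision times.
\end{abstract}

\section{Introduction}

Microscopic chaos can become visible in the way a transport coefficient depends
on a control parameter \cite{Gas98,Kla07}. The standard example is the chain of
piecewise linear maps of Klages and Dorfman \cite{KD95}, whose diffusion
coefficient is known exactly \cite{GK02} and has structure on all scales of the
slope. Keller, Howard and Klages proved that this function is Lipschitz up to a
squared logarithm \cite{KHK08}, confirming a conjecture of Koza \cite{Koz04}.
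Its graph has dimension one, so the open issue for such ``fractal'' curves is
whether they have tangents and finite length. For piecewise expanding unimodal
maps, stationary averages are typically not differentiable
\cite{BS08,dLS18,Con16,LIL26}.

Less is known in more than one dimension. Averages are H\"older continuous for
piecewise hyperbolic maps \cite{DL08}, and the diffusion matrices of Sinai
billiards are Lipschitz up to logarithms \cite{CD09}. Ruelle argued that stable
directions should improve the regularity \cite{Rue18}. Wormell reduced the
convergence of the formal response series of the Lozi map to a conjectured
mixing property on the singular set \cite{Wor22b}, and proved a version of this
property for baker maps \cite{Wor22a}. We know of no billiard whose diffusion
coefficient has been shown to have, or to lack, a derivative at typical values
of a parameter that prunes orbits.

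Starting from a Hamiltonian model of Harayama and Gaspard \cite{HG01},
M\'aty\'as and Klages introduced the bouncing ball billiard in order to bring
this problem close to experiments \cite{MK04}. Their simulations gave a very
irregular diffusion coefficient with maxima at the resonances, and they proposed
that the curve may be fractal. Later work found further resonances \cite{KBM04},
separated the vertical and horizontal time scales \cite{dWK07}, and estimated the
Lyapunov exponent in the first resonance \cite{MB10}. None of it determines the
regularity of the curve.

Here we do so in an open region of parameters inside each major resonance. We
prove that the diffusion coefficient exists and has a gradient in every $L^p$,
$p<\infty$, as a function of frequency and amplitude. For almost every amplitude
this rules out a fractal curve in that region, and it establishes a smoothing of
the kind expected in Refs.\ \cite{Rue18,Wor22b} without any mixing hypothesis.
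The region allows the restitution coefficients of Ref.\ \cite{MK04}, but not the
geometry simulated there.

Several of our tools are borrowed. We construct orbits from symbol sequences as
in the anti-integrable limit \cite{AA90}, and we use the growth and coupling
arguments of billiard theory \cite{CM06}. Our mean square estimate follows the
pattern of those used for Kakeya sets \cite{Cor77} and for projections of
measures \cite{PS00}. The new steps are Lemma \ref{lem:dir} and its use in
Section \ref{sec:cancel}.

Section \ref{sec:flat} describes the resonant orbit on a flat floor, and Section
\ref{sec:model} defines the billiard. The result is stated in Section
\ref{sec:result}. In Section \ref{sec:locked} we analyze the phase-locked motion
and show that it is diffusive. Section \ref{sec:fine} treats the fine scale of
the diffusion coefficient, and Section \ref{sec:concl} lists open problems.

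\section{The bouncing ball problem: the resonant orbit}\label{sec:flat}

Let a flat floor vibrate sinusoidally with amplitude $A$ and frequency $f$, in a
gravitational field $g$. Let $\alpha\in(0,1)$ be the normal restitution
coefficient. In the $k/1$ resonance every flight lasts $T=k/f$. We measure times
in units of $T$ and heights in units of $gT^2$, and we put
\[
\Omega=2\pi k,\qquad \Gamma=\frac{4\pi^2Af^2}{g},\qquad
q=\frac{1-\alpha}{1+\alpha},\qquad S=\sqrt{\Gamma^2-(\pi kq)^2}.
\]
With the origin at a collision, the ball follows $t(1-t)/2$ and the floor follows
\[
z(t)=\frac{q}{2\Omega}\sin\Omega t-\frac{S}{\Omega^2}(1-\cos\Omega t).
\]
The multipliers of this orbit are the roots of $x^2-\varsigma x+\alpha^2$, where
\[
\varsigma=1+\alpha^2-K,\qquad K=(1+\alpha)^2S .
\]
The Arnold tongue is $0<K<2(1+\alpha^2)$ \cite{LM93}. We work in its central
part,
\begin{equation}\label{eq:tongue}
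(1-\alpha)^2<K<(1+\alpha)^2,
\end{equation}
where the multipliers are complex and have modulus $\alpha$.

In this range the ball does not touch the floor during the flight. Indeed, since
$S>q^2$, it suffices that
\[
q\Omega\sin u-4q^2\sin^2(u/2)<u(\Omega-u)\qquad(0<u<\Omega).
\]
This is clear if $\sin u\le0$. For $2\pi\le u\le\Omega-\pi$ the right side
exceeds $\Omega$. For $u<\pi$ we have
\[
u^2-4q^2\sin^2(u/2)<2\pi\,\bigl(u-2q\sin(u/2)\bigr)\le\Omega\,(u-q\sin u).
\]

\section{The bouncing ball billiard}\label{sec:model}

\subsection{Equations of motion and control parameters}

The floor now consists of convex circular arcs of radius $R$ and width $d$. At a
collision, the normal component of the velocity relative to the floor is
multiplied by $-\alpha$ and the tangential component by $\beta$ \cite{MK04}. We
introduce
\begin{equation}\label{eq:par}
\eps=\frac dR,\qquad
\kappa=\frac{\alpha+\beta}{1+\alpha}\,\frac{gT^2}{R},\qquad
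\hat R=\frac{R}{gT^2}=\frac{\alpha+\beta}{(1+\alpha)\kappa}.
\end{equation}
The combination $gT^2/R$ also appears in Ref.\ \cite{MB10}. The map
$(f,A)\mapsto\theta=(\kappa,K)$ is a smooth change of coordinates, and we use
$\theta$ as the control parameter.

Let the $j$th collision occur at time $j+\eps^2\ph_j$, at horizontal distance
$\xi_jd$ from the top of an arc. Let the following flight advance the particle by
$a_j\in\mathbb Z$ arcs. The collision height, the flight time, the horizontal
velocity and the vertical velocities at launch and at landing are
\begin{gather*}
H_j=z(\eps^2\ph_j)+\hat R\Bigl(\sqrt{1-\eps^2\xi_j^2}-1\Bigr),\qquad
\tau_j=1+\eps^2(\ph_{j+1}-\ph_j),\\
v_j=\frac{a_j+\xi_{j+1}-\xi_j}{\tau_j},\qquad
u_j^\pm=\frac{H_{j+1}-H_j}{\tau_j}\pm\frac{\tau_j}2 .
\end{gather*}
The incoming relative velocity is $\mathbf U=(\eps\hat Rv_{j-1},U_j)$, where
$U_j=u^-_{j-1}-\dot z(\eps^2\ph_j)$. The normal is
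$\mathbf n=(\eps\xi_j,(1-\eps^2\xi_j^2)^{1/2})$. The outgoing relative velocity
is $\beta\mathbf U-(\alpha+\beta)(\mathbf U\cdot\mathbf n)\mathbf n$. With
$P_j=-(1+\alpha)\,\mathbf U\cdot\mathbf n$, the exact equations of motion are
therefore
\begin{align}
v_j&=\beta v_{j-1}+\kappa P_j\xi_j,\label{eq:H}\\
u_j^+-\dot z(\eps^2\ph_j)&=\beta U_j+\frac{\alpha+\beta}{1+\alpha}\,
P_j\sqrt{1-\eps^2\xi_j^2}.\label{eq:V}
\end{align}

Suppose that $\xi_j$, $\ph_j$ and $a_j/\kappa$ are bounded. Then
\[
u_j^\pm=\pm\tfrac12+\tfrac12\eps^2(q\pm1)(\ph_{j+1}-\ph_j)
-\tfrac12\eps^2\hat R(\xi_{j+1}^2-\xi_j^2)+O(\eps^4),
\]
and $\dot z(\eps^2\ph_j)=q/2-\eps^2S\ph_j+O(\eps^4)$. It follows that
\begin{equation}\label{eq:P}
P_j=1+\eps^2\Bigl[\alpha(\ph_j-\ph_{j-1})-\frac{K\ph_j}{1+\alpha}
+(\text{terms free of }\ph)\Bigr]+O(\eps^4).
\end{equation}
Eq.\ (\ref{eq:V}) holds identically at $\eps=0$, and we always divide it by
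$\eps^2$. It then reads
\begin{equation}\label{eq:V2}
\ph_{j+1}=\varsigma\ph_j-\alpha^2\ph_{j-1}
-(\alpha+\beta)\,\xi_j\Bigl[\xi_j+(\alpha+\beta)\frac{v_{j-1}}\kappa\Bigr]
+O\Bigl(\frac1\kappa+|\eps^2|\Bigr).
\end{equation}

For small $\eps$, a bounded solution with all $|\xi_j|\le1/2$ is a true
trajectory. During each flight the distance between particle and floor vanishes
at both ends, and it is $O(\eps^2)$-close in Lipschitz norm to the distance on
the flat floor. The latter is positive and has simple zeros at the ends, so there
are no further collisions.

\subsection{Choosing the parameters and the ensemble}

We fix $\alpha\in(0,1)$, $\beta_0\in(0,1)$, $k\ge1$ and a compact interval
$\mathcal K$ inside (\ref{eq:tongue}). We consider
\begin{equation}\label{eq:regime}
\theta\in\Theta=[\kappa_0,\kappa_1]\times\mathcal K,\qquad
0\le\beta\le\beta_0,\qquad 0\le\eps\le\eps_0 .
\end{equation}
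Here $\kappa_0$ is large, $\kappa_1>\kappa_0$ is arbitrary, and $\eps_0$ is then
taken small. In particular $\eps^2\le1/\kappa$. Large $\kappa$ means that the
jump height $gT^2/8$ is large compared with $R$.

For $\alpha=0.5$, $A=0.1$\,mm and $k=1$, condition (\ref{eq:tongue}) covers about
$51.1$ to $60.0$\,Hz, which is most of the first tongue. The value $\beta=0.99$
is allowed. However, the radius used in Ref.\ \cite{MK04} gives
$\kappa\approx0.12$ at $58$\,Hz, which is outside (\ref{eq:regime}).

We call $w_j=(\xi_{j-1},\ph_{j-1},\ph_j)$ the state at time $j$. Together with
$a_{j-1}$ and $\xi_j$ it fixes a point in phase space. In our ensemble $\xi_0$ is
uniform on the cell $[-1/2,1/2]$. The other initial values are arbitrary, subject
to $|\xi_{-1}|\le1/2$, $|\ph_{-1}|,|\ph_0|\le1$ and $|a_{-1}|\le\kappa$. All
estimates are uniform in these values, so they may also be drawn at random.

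Constants $c$, $C$ and those in $O(\cdot)$ depend only on $\alpha$, $\beta_0$,
$k$ and $\mathcal K$. Constants $c_*$, $C_*$ and those in $O_*(\cdot)$ may also
depend on $\kappa_1$, and $C_\eps$ may in addition depend on $\eps$. All
estimates are made on a rectangle slightly larger than $\Theta$.

\section{The frequency-dependent diffusion coefficient}\label{sec:result}

The diffusion coefficient is defined by the Einstein formula
\begin{equation}\label{eq:einstein}
D=\lim_{t\to\infty}\frac{\langle(x(t)-x(0))^2\rangle}{2t}.
\end{equation}

\begin{theorem}
There is a $\kappa_0$, and for each $\kappa_1>\kappa_0$ an $\eps_0>0$, such that
the following holds in the regime (\ref{eq:regime}).

(a) The particle stays phase locked. The limit (\ref{eq:einstein}) exists, is
positive and does not depend on the ensemble. It has the form
$D=(d^2f/k)\,\hat D(\theta,\beta,\eps)$, where $\hat D$ is continuous up to
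$\eps=0$.

(b) For every $\eps>0$ and every $\beta$, the function $\hat D$ belongs to the
Sobolev space $W^{1,p}(\Theta)$ for all $p<\infty$. Consequently, for almost
every amplitude $A$, the function $f\mapsto D$ is absolutely continuous on the
frequency interval where $\theta\in\Theta$. It is differentiable almost
everywhere, and its graph has finite length.

(c) Fix $A$, $R$ and any compact frequency interval on which $\theta$ lies in the
interior of $\Theta$ for $\beta=0$. As $(d,\beta)\to(0,0)$, the total variation
of $D/d^2$ on this interval and the number of its local maxima both tend to
infinity.
\end{theorem}

At $\eps=0$, Eq.\ (\ref{eq:H}) becomes the dissipative sawtooth map
\begin{equation}\label{eq:saw}
v_j=\beta v_{j-1}+\kappa\xi_j,\qquad \xi_{j+1}+a_j=\xi_j+v_j .
\end{equation}
For $\beta=0$ this is the map of Ref.\ \cite{KD95} with slope $1+\kappa$. The
familiar fractal curve is thus a uniform limit of billiard curves, and by (b)
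its roughness is lost at every $\eps>0$.

The proof of (b) rests on the following picture. An orbit is pruned when one of
its collisions reaches a corner $\xi=\pm1/2$, and this happens along a line in
the $\theta$-plane. For the one-dimensional map all these lines are parallel, so
their effects add up. In the billiard the slope of a line depends on the history
of the orbit through the collision times. Most pairs of lines then cross, and
their contributions are orthogonal.

\section{The phase-locked regime: symbol sequences and loss of memory}
\label{sec:locked}

A \emph{word} is a finite sequence of integers with
$|a_j|\le2\kappa/(1-\beta_0)$. We allow the equations at time $j$ to be evaluated
at a parameter $\theta_j$ of their own. All parameters in any one argument are
close to a common value, so we use one alphabet for them. We fix
$\gamma\in(\alpha,1)$ and put
\[
Q_j=-(\alpha+\beta)(a_j-\beta a_{j-1})(a_j+\alpha a_{j-1})/\kappa^2 .
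\]

\begin{lemma}\label{lem:bvp}
Let a word $a_{-1},\dots,a_{n-1}$ be given, and let $w_0$ and $y$ lie in a fixed
bounded set. Then Eqs.\ (\ref{eq:H}), (\ref{eq:V}) for $0\le j<n$ have a unique
solution of size $O(1)$ with $\xi_n=y$. It is analytic in $w_0$, $y$, $\theta_j$,
$\beta$ and $\eps^2$, and it has the following properties.

(i) We have
\begin{equation}\label{eq:lead}
\xi_j=\frac{a_j-\beta a_{j-1}}\kappa+O\Bigl(\frac1\kappa\Bigr),\qquad
\ph_{j+1}=\varsigma\ph_j-\alpha^2\ph_{j-1}+Q_j+O\Bigl(\frac1\kappa\Bigr).
\end{equation}
The errors keep their order under a fixed number of differentiations, and they
gain a factor $1/\kappa$ for each derivative in $\kappa$. Every derivative of
$\xi_j$ that involves $K$, $\ph_{-1}$ or $\ph_0$ is $O(\eps^2)$.

(ii) We have $\partial\xi_j/\partial y=\varrho_j\cdots\varrho_{n-1}$, where
$\varrho_j=1/(\kappa+O(1))$ is the derivative $\partial\xi_j/\partial\xi_{j+1}$
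in the problem that ends at time $j+1$.

(iii) If two such problems coincide within $i$ steps of time $j$, then their
values of $\xi_j$, of $\log\varrho_j$ and of the derivatives of these differ by
$O_*(\gamma^i)$.
\end{lemma}

\begin{proof}
Write Eq.\ (\ref{eq:H}) as $\xi_j=(v_j-\beta v_{j-1})/(\kappa P_j)$ and insert
this into the quadratic term of Eq.\ (\ref{eq:V2}). The equations take the form
(\ref{eq:lead}), with remainders that are analytic in the variables at times
$j-1$, $j$, $j+1$. On fixed complex neighbourhoods these remainders are
$O(1/\kappa+|\eps^2|)$. Here $\kappa$ may vary by a small fraction of itself, and
$K$, $\beta$, $\eps^2$ by a small constant.

We solve the linear part of the $\ph$-equation forward in time. Its kernel is
$O(\gamma_1^i)$ for some $\gamma_1\in(\alpha,\gamma)$. By Cauchy's estimates the
resulting fixed point problem is a contraction in the maximum norm. It is also a
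contraction in any weighted maximum norm whose weights change by at most a factor
$\gamma^{\pm1}$ per step. This gives existence, uniqueness, analyticity,
(\ref{eq:lead}), and (iii) for $\xi_j$. The bounds on derivatives are again
Cauchy's estimates. At $\eps=0$, Eq.\ (\ref{eq:H}) contains neither $K$ nor
$\ph$, so Schwarz's lemma in $\eps^2$ gives the last claim of (i).

By uniqueness, the restriction of a solution to a time window solves the problem
on that window. This gives the product in (ii). Now differentiate Eq.\
(\ref{eq:H}) with respect to $y=\xi_{j+1}$. All other unknowns have derivatives
$O(1/\kappa)$, and $\ph$ enters only through $\eps^2\ph$. Hence
$\kappa\varrho_j=1+O(1/\kappa)$, also for complex data. Cauchy's estimate in $y$
then gives (iii) for $\log\varrho_j$.
\end{proof}

In particular,
\begin{equation}\label{eq:grad}
\partial_\kappa\xi_j=-\xi_j/\kappa+O(\kappa^{-2}),\qquad
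\partial_K\xi_j=O(\eps^2).
\end{equation}

The equations up to time $j$ contain $a_j$ and $\xi_{j+1}$ only through
$a_j+\xi_{j+1}$ and $\xi_{j+1}^2$. As $\xi_{j+1}$ crosses the cell, $\xi_j$
therefore sweeps adjacent intervals for consecutive values of $a_j$. We call
these intervals \emph{tiles}. Their lengths are $1/(\kappa+O(1))$, and by
(\ref{eq:lead}) they cover the cell. Every trajectory of the ensemble is thus one
of the solutions of Lemma \ref{lem:bvp}. In particular $\ph_j$ stays bounded,
which is phase locking.

We label solutions by $\omega=(a_0,\dots,a_{n-1},y)$ with $|y|\le1/2$. We write
$d\omega$ for summation over words and integration over $y$, and we put
\[
\rho(\omega)=\frac{\partial\xi_0}{\partial y},\qquad
d\mu^\eta_\theta=\rho(\omega)\prod_{j<n}\mathbf 1\bigl(|\xi_j|\le\tfrac12+\eta\bigr)\,d\omega .
\]
Then $\mu^0_\theta$ is the distribution of the ensemble.

For a word $\p=(a_0,\dots,a_{j-1})$, the function
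$\partial\xi_0/\partial\xi_j$ varies by at most a factor $2$ on $|\xi_j|\le1$, by
(ii). Let $\bar\rho_\p$ be its maximum there. Let $I_\p$ be the interval of those
$\xi_j$ for which $|\xi_i|\le1/2+\eta$ for all $0\le i\le j$. We call $\p$
\emph{$\eta$-admissible} if $I_\p$ is not empty. For $\eta=0$ we call $\p$
\emph{full} if $I_\p$ is the whole cell. Let $Z_j$ be the sum of $\bar\rho_\p$
over the $\eta$-admissible words of length $j$.

\begin{lemma}\label{lem:growth}
Let $n$ be large and $\eta\le1/n$.

(a) We have $Z_j\le C$ for $j\le n$. For an $\eta$-admissible word $\p$ of length
$s$ and an interval $I$,
\[
\mu^\eta_\theta\{\omega\text{ begins with }\p,\ \xi_s\in I\}
\le C(|I|+\eta)\,\bar\rho_\p .
\]

(b) For $\eta=0$, the probability that the word fails to be full at each of $l$
given consecutive times is at most $C(4/\kappa)^l$.

(c) If $\eta\le n^{-2}$, then
\[
\int\mu^\eta_\theta\{\text{two of }\xi_0,\dots,\xi_{n-1}
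\text{ are within $\eta$ of }\pm\tfrac12\}\,d\theta\le C_*n^4\eta^2 .
\]
\end{lemma}

\begin{proof}
A word $\p$ has at most $2\kappa|I_\p|+4$ admissible extensions by one symbol.
Each has weight at most $2\bar\rho_\p/\kappa$. Let $M_j$ be the sum over words of
length $j$ of the integrals of $\partial\xi_0/\partial\xi_j$ over $I_\p$. Since
tiles do not overlap,
\[
Z_{j+1}\le\frac8\kappa Z_j+8M_j,\qquad M_{j+1}\le M_j+2\eta Z_{j+1}.
\]
Hence $M_j+2\eta Z_j$ grows by at most a factor $1+32\eta$ per step, and
$Z_j\le C$ follows. The same recursion started from $\p$ and $I$ gives the second
claim of (a).

For $\eta=0$ at most two extensions of a word are not full. This gives (b).

For (c), fix the two times $i<s$ and the two corners $\xi^*$, $\xi^{**}$. Restrict
$\theta$ to a square of side $n^{-2}$. A word of length $s$ that is
$\eta$-admissible somewhere in the square is $1/n$-admissible at its centre, and
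its weight changes by a bounded factor. The total weight of these words is
therefore at most $C$. By (a), each contributes at most $C\eta\bar\rho_\p$. It
contributes only if the solution with $\xi_s=\xi^*$ has
$|\xi_i-\xi^{**}|\le2\eta$. By (\ref{eq:grad}), this holds on a fraction at most
$C_*n^2\eta$ of the square. Summing over $i$ and $s$ gives (c).
\end{proof}

Parts (a) and (b) hold equally for the process conditioned on a full word.
Distances between probability laws will be total variation distances.

\begin{lemma}\label{lem:mix}
Consider the law of $(a_0,a_1,\dots)$ conditioned on a word that is full at some
time $\le-n$, with parameter $\theta$ from that time on. Let $\mathcal P_n$ be the
closed convex hull of all these laws. Then
$\operatorname{diam}\mathcal P_n\le C_*e^{-c_*\sqrt n}$.
\end{lemma}

\begin{proof}
We first compare two full words whose last $i$ symbols and parameters agree. Write
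the conditional laws of their futures, over any number of steps, as densities in
$\omega$. By Lemma \ref{lem:bvp}(iii), the product of the factors $\varrho_j$
older than $i/2$ steps is constant up to a relative error $O_*(\gamma^{i/2})$, and
the constant cancels on normalization. The products of the later factors agree up
to the same error. The positions $j$ steps into the future differ by
$O_*(\gamma^{i+j})$. By Lemma \ref{lem:growth}(a), the constraints
$|\xi|\le1/2$ therefore disagree with probability $O_*(\gamma^i)$. Hence
\begin{equation}\label{eq:tv}
\text{the two futures have laws at distance }O_*(\gamma^{i/2}).
\end{equation}

We can steer any full word to one that ends in a string of zeros. Choose $a_j$ as
$\beta a_{j-1}$ rounded towards zero. Then $\xi_j=O(1/\kappa)$, so the word stays
full, and the symbols vanish after $O_*(1)$ steps. Each step has probability at
least $1/(4\kappa)$.

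Now take two of the laws that generate $\mathcal P_n$. At time $-n$ each gives
probability at least $1/2$ to full words. After $j_*=O_*(1)$ further steps, each
gives probability at least $c_*$ to full words ending in so many zeros that the
distance in (\ref{eq:tv}) is at most $1/4$. Two such words can be coupled so that,
with probability at least $1/2$, they produce the same next $l$ symbols and both
end full. We obtain two parts of mass $c_*/2$ whose futures differ by
$O_*(\gamma^{l/2})$. By Lemma \ref{lem:growth}(b), all but $C(4/\kappa)^l$ of the
remaining mass becomes full within $l$ more steps. Therefore
\[
\operatorname{diam}\mathcal P_n\le(1-c_*/2)\operatorname{diam}\mathcal P_{n-j_*-2l}
+C_*\gamma^{l/2}.
\]
We iterate this with $l=\lceil\sqrt n\,\rceil$ held fixed.
\end{proof}

\begin{proof}[Proof of part (a) of the Theorem]
The nested sets $\mathcal P_n$ shrink to a single law. This law is stationary,
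and by reflection symmetry it has mean zero. By Lemmas \ref{lem:growth}(b) and
\ref{lem:mix}, the ensemble approaches it, and correlations decay, at the rate
$C_*e^{-c_*\sqrt n}$. For $x_n=a_0+\dots+a_{n-1}$ we obtain
$\langle x_n^2\rangle=2n\hat D+O_*(1)$, where $\hat D$ is the stationary
Green--Kubo sum
\begin{equation}\label{eq:GK}
\hat D=\tfrac12\langle a_0^2\rangle+\sum_{j\ge1}\langle a_0a_j\rangle .
\end{equation}
The $n$th collision occurs at time $(n+O(1))T$, so $D=d^2\hat D/T$. Finite-time
averages are continuous in $(\theta,\beta,\eps)$ by dominated convergence in
$\omega$. They approximate $\hat D$ uniformly, so $\hat D$ is continuous.

For positivity, let $u(\p)$ be the sum of the conditional means of all symbols
after $\p$. It is $O_*(1)$ on full words by Lemma \ref{lem:mix}, and bounded in
mean square by Lemma \ref{lem:growth}(b). The process $x_n+u$ is a martingale.
From a full word, steer to the symbol $0$ and then append $m$ symbols $1$. The
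word stays full, and the martingale increases by at least $m-C_*$. This exceeds
$1$ for a fixed large $m$. The variance of the martingale therefore grows
linearly, and $\hat D>0$.
\end{proof}

\section{The fine scale of the coefficient: pruning lines in the parameter plane}
\label{sec:fine}

In the next two subsections $\eps>0$ and $\beta$ are fixed, and $\delta>0$ is
small depending on $\eps$. We put $N=\lceil\log^3(1/\delta)\rceil$ and $n=4N$.

\subsection{Few pruning lines are parallel}

\begin{lemma}\label{lem:dir}
There is a $\sigma\in(0,1/8]$ with the following property. Let $\xi^*=\pm1/2$,
$N/2\le s\le n-N/2$ and $\eta=C\delta$. Let $e=(e_1,1)$ be a direction in the
$\theta$-plane with $e_1=O(\kappa\eps^2)$. Then, for every $\theta$, the set
\[
\mathcal B=\{\omega:\ |\xi_s-\xi^*|\le\eta,\ |\partial_e\xi_s|\le\delta^{1/8}\}
\]
satisfies $\mu_\theta^\eta(\mathcal B)\le C_\eps\delta^{1+\sigma}$.
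\end{lemma}

\begin{proof}
We restrict $\mathcal B$ to the support of $\mu^\eta_\theta$. A \emph{node} is a
block $a_{s-m-1},\dots,a_{s+l-1}$ that occurs in $\mathcal B$. Here $l\ge1$, and
$m$ is at least a constant $m_0$ that depends on $\eps$. We shall extend nodes as
long as
\[
m\le m^*=\frac{\log(1/\delta)}{16\log(2/\alpha)},
\]
and count the extensions. A prime denotes $\partial_e$ at fixed $\omega$, and
$W_j=(w_j,w_j')$. By Lemma \ref{lem:bvp}, $W_j=O(1)$ and $\xi_j'=O(\eps^2)$.

\emph{Step 1: removing the future.} On a node we have $\xi_s=\Xi(w,y;\theta)$,
where $w=w_{s-m}$, $y=\xi_{s+l}$, and $\Xi$ is given by Lemma \ref{lem:bvp} on
this window. Put
\[
1/J=\partial_y\Xi(0,0),\qquad \psi=\partial_e\log\partial_y\Xi(0,0)=O(n),
\]
and define
\[
G(w,w')=\bigl[\partial_e\Xi+w'\cdot\partial_w\Xi-\psi\,(\Xi-\xi^*)\bigr]_{y=0}.
\]
We have $\log\partial_y\Xi=\sum_{j=s}^{s+l-1}\log\varrho_j$. By Lemma
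\ref{lem:bvp}(iii), its variation with $(w,y)$ is $O_*(1)$, uniformly in $l$ and
$m$. This variation vanishes at $\eps=0$, where Eq.\ (\ref{eq:H}) is linear. By
Schwarz's lemma it is $O_*(\eps^2)$, together with its derivatives. Integrating
in $y$ and using $y'=O(\eps^2)$, we find
\begin{align}
\xi_s&=\Xi(w,0)+\bigl(y+O_*(\eps^2)\bigr)/J,\label{eq:y}\\
\xi_s'-\psi(\xi_s-\xi^*)&=G(W_{s-m})+O_*(\eps^2)/J.\nonumber
\end{align}
On $\mathcal B$ it follows that
\begin{equation}\label{eq:G}
|G(W_{s-m})|\le2\delta^{1/8}+C_*\eps^2/J .
\end{equation}

\emph{Step 2: $G$ is almost linear.} Split $W_j$ into its horizontal part
$W_j^\hor=(\xi_{j-1},\xi_{j-1}')$ and its vertical part
$W^\ver_j=(\ph_{j-1},\ph_j,\ph_{j-1}',\ph_j')$. We claim that each node has a
covector $\lambda\in\mathbb R^4$ such that
\begin{equation}\label{eq:lin}
\nabla G=(0,\lambda)+O(\kappa^{-1/2})|\lambda|,\qquad
|\lambda|\ge c\,\eps^2(\alpha/2)^m ,
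\end{equation}
on a fixed ball that contains all values of $W_{s-m}$.

With $y=0$, Lemma \ref{lem:bvp} defines maps $w_j\mapsto w_{j+1}$.
Differentiating along $e$ gives maps $W_j\mapsto W_{j+1}$. The function $G$ is the
composition of these maps for $s-m\le j\le s$, followed by
$\xi_s'-\psi(\xi_s-\xi^*)$. By Lemma \ref{lem:bvp}(i), their Jacobians have the
block form
\begin{equation}\label{eq:jac}
\begin{pmatrix}O(1/\kappa)&O(\eps^2)\\ O(1/\kappa)&\M+O(1/\kappa)\end{pmatrix},
\end{equation}
and the derivatives of the error terms obey the same bounds. Here $\M$ is the
matrix of the recursion
\[
\ph_{j+1}=\varsigma\ph_j-\alpha^2\ph_{j-1},\qquad
\ph_{j+1}'=\varsigma\ph_j'-\alpha^2\ph_{j-1}'-\ph_j .
\]
Let $\lambda_j=(\lambda_j^\hor,\lambda_j^\ver)$ be the gradient with respect to
$W_j$.

We first bound $\lambda_s^\ver$ from below. Vary $\ph_s$ at the rate
$(\alpha^2-1)/K$ and $\ph_s-\ph_{s-1}$ at the rate $1$. By (\ref{eq:lead}) and
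(\ref{eq:P}), each of $\tau_{s-1}$, $\tau_s$ and $P_s$ changes at the rate
$\eps^2(1+O(1/\kappa))$. The positions change at rates $O(\eps^2)$. By Eq.\
(\ref{eq:H}), $\xi_s$ therefore changes at the rate
$-2\eps^2\xi_s+O(\eps^2/\kappa)$. Moreover $\xi_s=\xi^*+O(1/\kappa)$, because the
node fixes $a_{s-1}$ and $a_s$.

The $\ph'$-components of $\lambda_s^\ver$ are the derivatives of $\xi_s$ with
respect to $(\ph_{s-1},\ph_s)$. Its $\ph$-components are $-\psi$ times these, plus
$O(\eps^2)$. Hence
\[
|\lambda_s^\ver|\ge c\,(1+|\psi|)\,\eps^2,\qquad
|\lambda_s^\hor|\le C(1+|\psi|)/\kappa .
\]

Choose $\nu>0$ with $\alpha e^{6\nu}<1$ and $e^{2\nu}\le2$. All eigenvalues of
$\M$ have modulus $\alpha$. We can therefore choose the norm on $\mathbb R^4$ so
that $\M$ multiplies lengths by a factor between $\alpha e^{-\nu}$ and
$\alpha e^{\nu}$. Put
\[
\|\lambda_j\|=|\lambda_j^\ver|+\eps^2\sqrt\kappa\,|\lambda_j^\hor| .
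\]
In this norm (\ref{eq:jac}) acts on covectors as $0\oplus\M+O(\kappa^{-1/2})$, and
its Lipschitz constant in $W_j$ is $O(\kappa^{-1/2})$. The horizontal part
contributes a fraction $O(\kappa^{-1/2})$ of $\|\lambda_s\|$. By induction the
same is true of every $\lambda_j$, and
\[
\alpha e^{-2\nu}\le\|\lambda_j\|/\|\lambda_{j+1}\|\le\alpha e^{2\nu}.
\]
Thus $|\lambda^\ver_{s-m}|\ge c(1+|\psi|)\eps^2(\alpha/2)^m$. Iterating the first
column of (\ref{eq:jac}) gives
\[
|\lambda^\hor_{s-m}|\le(C/\kappa)^m(1+|\psi|)+(C/\kappa)|\lambda^\ver_{s-m}|,
\]
which is $O(1/\kappa)|\lambda^\ver_{s-m}|$ for $m\ge m_0$.

Finally, compare two starting points, marking the second by a tilde. By
(\ref{eq:jac}), $|W_j-\tilde W_j|\le C(\alpha e^{2\nu})^{j-s+m}$. The ratios
$\Delta_j=\|\lambda_j-\tilde\lambda_j\|/\|\lambda_j\|$ satisfy
\[
\Delta_s\le C|W_s-\tilde W_s|,\qquad
\Delta_j\le e^{4\nu}\Delta_{j+1}+C\kappa^{-1/2}|W_j-\tilde W_j| .
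\]
Hence $\Delta_{s-m}\le C\kappa^{-1/2}+C(\alpha e^{6\nu})^m=O(\kappa^{-1/2})$. This
proves (\ref{eq:lin}).

For $m\le m^*$ we have $|\lambda|\ge c\eps^2\delta^{1/16}$. Both $\eta$ and
$\delta^{1/8}$ are therefore smaller than $|\lambda|/\kappa$.

\emph{Step 3: if $|\lambda|J\le1/\kappa$, the node has at most $C$ extensions by
one future symbol.} The gradient $\partial_w\Xi(w,0)$ is the $w'$-part of
$\nabla G$, so $\Xi(w,0)$ varies by at most $C|\lambda|$. By (\ref{eq:y}), $y$ is
confined to an interval of length $C/\kappa$. By (\ref{eq:lead}),
$a_{s+l}=\kappa y+\beta a_{s+l-1}+O(1)$, which takes at most $C$ values.

\emph{Step 4: if $|\lambda|J>1/\kappa$, the node has at most $\kappa^L/8$
extensions by $L$ past symbols.} Here $L\ge5$ is a constant chosen below. We take
$\eps_0$ so small that $C_*\eps^2\kappa\le1/\kappa$. Then (\ref{eq:G}) and
(\ref{eq:lin}) confine $\lambda\cdot W^\ver_{s-m}$ to an interval of length
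$C\kappa^{-1/2}|\lambda|$. By (\ref{eq:lead}) and its derivative along $e$,
\[
W^\ver_{j+1}=\M W^\ver_j+Q_j\mathbf b+O(1/\kappa),\qquad \mathbf b=(0,1,0,0).
\]
Put $c_i=\lambda\M^{i-1}\mathbf b/|\lambda|$. It follows that
\begin{equation}\label{eq:poly}
\sum_{i=1}^Lc_i\,Q_{s-m-i}\ \text{ lies in an interval of length }
C(\kappa^{-1/2}+\gamma^L).
\end{equation}

The vector $\mathbf b$ and its images
\begin{gather*}
\M\mathbf b=(1,\varsigma,0,-1),\qquad
\M^2\mathbf b=(\varsigma,\varsigma^2-\alpha^2,-1,-2\varsigma),\\
\M^3\mathbf b=(\varsigma^2-\alpha^2,\ \varsigma^3-2\alpha^2\varsigma,\
-2\varsigma,\ 2\alpha^2-3\varsigma^2)
\end{gather*}
have determinant $\alpha^2$. The matrix $\M-\alpha\beta$ is invertible, because
$\beta\le\beta_0<1$. Hence, for some $i\in\{2,\dots,5\}$,
\[
|c_i-\alpha\beta c_{i-1}|=|\lambda(\M-\alpha\beta)\M^{i-2}\mathbf b|/|\lambda|\ge c .
\]
As a function of $a_{s-m-i}$, the sum in (\ref{eq:poly}) is a quadratic polynomial
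with leading coefficient $-(\alpha+\beta)(c_i-\alpha\beta c_{i-1})/\kappa^2$. Once
the other symbols are given, this symbol therefore has at most
$C\kappa(\kappa^{-1/2}+\gamma^L)^{1/2}$ values.

The other three of $a_{s-m-5},\dots,a_{s-m-2}$ have at most $C\kappa$ values each,
and so does the oldest symbol $a_{s-m-L-1}$. Admissibility gives
$|a_j-\beta a_{j-1}|\le\kappa/2+C$. Counted forward in time, each of the remaining
$L-5$ symbols thus has at most $\kappa+C$ values. The number of extensions is at
most
\[
C\kappa^L(1+C/\kappa)^L(\kappa^{-1/2}+\gamma^L)^{1/2},
\]
where $C$ does not depend on $L$ or $\kappa$. We choose $L$, and then $\kappa_0$,
so that this is at most $\kappa^L/8$.

\emph{Step 5: counting.} Start from the at most $C_\eps$ nodes with $m=m_0$ and
$l=1$. Extend each by Step 3 or Step 4, whichever applies, until $m$ first exceeds
$m^*$. Step 3 applies only while $(\kappa/2)^l\le J\le C_\eps\delta^{-1/16}$. So
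the procedure ends, and the window stays inside $[0,n]$. Every branch uses Step 4
the same number of times and ends at the same $m$. The number of final nodes is
at most
\[
C_\eps\,\delta^{-C/\log\kappa}\,\kappa^m\,8^{-m/L}.
\]
By Lemma \ref{lem:growth}(a), the part of $\mathcal B$ in one final node has
measure at most $C\delta\,(\kappa-C)^{-m}Z_{s-m}$. The ratio $m^*/\log(1/\delta)$
and the number $L$ do not depend on $\kappa$. For large $\kappa_0$ the total is
therefore at most $C_\eps\delta\,2^{-m^*/L}$. This proves the lemma with
$\sigma=\log2/(16L\log(2/\alpha))$.
\end{proof}

\subsection{Crossing pruning lines cancel}\label{sec:cancel}

\begin{proof}[Proof of part (b) of the Theorem]
We write $\lesssim$ for an inequality that holds up to $C_\eps$ times a power of
$n$. For a vector $h$ with $|h|=\delta$, let
\[
\Delta_h^2\hat D(\theta)=\hat D(\theta+h)+\hat D(\theta-h)-2\hat D(\theta).
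\]
We shall show that
\begin{equation}\label{eq:main}
\|\Delta^2_h\hat D\|_{L^\infty}\lesssim\delta,\qquad
\|\Delta^2_h\hat D\|_{L^1}\lesssim\delta^{1+\sigma/2}.
\end{equation}

\emph{Step 1: reduction to pruning.} Put
\[
\Psi=\tfrac12a_{2N}^2+a_{2N}\sum_{j=1}^Na_{2N+j},
\]
so that $|\Psi|\lesssim1$. Let $E(\theta,h)$ be the mean of $\Psi$ when the
equations use $\theta+h$ for $N\le j\le3N$ and $\theta$ at all other times. The
equations after time $3N$ do not affect this mean. By Eq.\ (\ref{eq:GK}) and
Lemmas \ref{lem:growth}(b) and \ref{lem:mix},
$|E(\theta,h)-\hat D(\theta+h)|\lesssim\delta^2$.

Let $\chi^\pm$ and $\chi^0$ be the indicators of the event that all
$|\xi_j|\le1/2$, for the shifts $\pm h$ and $0$. They vanish outside the support
of $\mu_\theta^{C\delta}$. They agree unless some $\xi_j$ is within $C\delta$ of a
corner, and by Lemma \ref{lem:growth}(a) that set has measure $\lesssim\delta$.
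The shifted densities are $\rho\,(1\pm u+O(n^2\delta^2))$, where $u=O(n\delta)$.
Hence, up to an error $\lesssim\delta^2$,
\begin{equation}\label{eq:second}
\Delta_h^2\hat D(\theta)=\int\Psi\rho\,(\chi^++\chi^--2\chi^0)\,d\omega .
\end{equation}
This gives the first bound in (\ref{eq:main}).

\emph{Step 2: straightening the lines.} Cover $\Theta$ by a grid of squares $B$ of
side $r=\delta^{3/4}$, with centres $\theta_B$. On $B$, including the shifts, each
$\xi_j$ varies by at most $Cr$, and $\rho$ varies by a factor $1+O(nr)$. We may
discard every $\omega$ with some $|\xi_j(\theta_B)|>1/2+Cr$. We call a time $j$
\emph{critical} for $\omega$ if $\xi_j(\theta_B)$ is within $Cr$ of a corner. An
$\omega$ without a critical time does not contribute to (\ref{eq:second}).

By (\ref{eq:grad}), any other $\omega$ contributes only on a fraction
$\lesssim\delta/r$ of $B$. If it has two critical times, then for every
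$\theta\in B$ it lies in the set of Lemma \ref{lem:growth}(c) with $\eta=2Cr$. All
such $\omega$ together contribute $\lesssim(\delta/r)\,r^2=\delta^{7/4}$ to the
$L^1$ norm.

There remain the $\omega$ with exactly one critical time. Since sums over $n$ terms
are absorbed in $\lesssim$, we fix this time $s$ and the corner $\xi^*$. These
$\omega$ have total weight $\lesssim r$, and their other constraints hold
throughout $B$. Let $\ell_\omega(\theta)$ be the affine approximation of
$|\xi_s|-1/2$ at $\theta_B$. Let $b_\omega=O(\delta)$ be the modulus of the first
order change of $\xi_s$ under the shift $h$, also taken at $\theta_B$. Then the
bracket in (\ref{eq:second}) equals
\[
F_\omega(\theta)=\operatorname{sgn}\ell_\omega(\theta)\;
\mathbf 1\bigl(|\ell_\omega(\theta)|\le b_\omega\bigr),
\]
unless $\ell_\omega(\theta)$ is within $O(r^2)$ of $0$ or $\pm b_\omega$. This
exception occupies a fraction $\lesssim r$ of $B$. Up to an error whose mean
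modulus on $B$ is $\lesssim r^2=\delta^{3/2}$, the contribution is therefore
\[
F(\theta)=\int\Psi(\omega)\,\rho(\omega;\theta_B)\,F_\omega(\theta)\,d\omega .
\]
If $s<N/2$ or $s>n-N/2$, then $b_\omega\le\delta^2$ by Lemma \ref{lem:bvp}(iii),
and the mean of $|F|$ is $\lesssim\delta^2$. So we may assume that
$N/2\le s\le n-N/2$.

\emph{Step 3: orthogonality.} If $F_\omega(\theta)\ne0$, then $\omega$ lies in the
support of $\mu^{C\delta}_\theta$ and $|\xi_s(\theta)-\xi^*|\le C\delta$. At each
$\theta$ such $\omega$ have total weight $\lesssim\delta$. The strip that carries
$F_\omega$ has the direction $e_\omega=(t_\omega,1)$, where by (\ref{eq:grad})
\[
t_\omega=-\frac{\partial_K\xi_s}{\partial_\kappa\xi_s}(\theta_B)=O(\kappa\eps^2).
\]
We expand $F^2$ as an integral over pairs $(\omega,\tilde\omega)$.

Suppose first that $|t_\omega-t_{\tilde\omega}|\le\delta^{1/8}$. Then the
derivative of $\xi_s(\omega)$ along $e_{\tilde\omega}$ is at most
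$C\delta^{1/8}/\kappa+Cr\le\delta^{1/8}$ in modulus throughout $B$. By Lemma
\ref{lem:dir}, these pairs contribute $\lesssim\delta\cdot\delta^{1+\sigma}$ at
every $\theta\in B$.

For any other pair, $F_\omega F_{\tilde\omega}$ is supported on a parallelogram of
diameter $\lesssim\delta^{7/8}$. Its integral over the parallelogram vanishes,
because in the coordinates $(\ell_\omega,\ell_{\tilde\omega})$ it is a product of
odd functions. Such a pair contributes to $\int_BF^2$ only if the parallelogram
meets the boundary of $B$. These parallelograms lie in a layer that occupies a
fraction $\lesssim\delta^{7/8}/r=\delta^{1/8}$ of $B$. At each point of the layer
the total weight of pairs is $\lesssim\delta^2$. Altogether
\[
\frac1{|B|}\int_BF^2\,d\theta\lesssim\delta^{2+\sigma}+\delta^{2+1/8}.
\]
The Cauchy--Schwarz inequality and summation over $B$ complete the proof of
(\ref{eq:main}).

\emph{Step 4: the derivative.} Interpolation in (\ref{eq:main}) gives
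$\|\Delta_h^2\hat D\|_{L^p}\lesssim\delta^{1+\sigma/(2p)}$. For a unit vector $e$,
consider the quotients $2^j[\hat D(\theta+2^{-j}e)-\hat D(\theta)]$. Consecutive
quotients differ by a translate of $2^j\Delta^2_h\hat D$ with $h=2^{-j-1}e$. They
therefore converge in $L^p$, and the limit is the weak derivative
$\partial_e\hat D$. Thus $\hat D\in W^{1,p}$.

The same holds for $D$ in the coordinates $(f,A)$. A continuous function in
$W^{1,1}$ is absolutely continuous on almost every line parallel to a coordinate
axis \cite[Section 4.9]{EG92}. This gives the remaining claims.
\end{proof}

\subsection{The limit of vanishing corrugation}

Let $D_0(\Lambda)$ be the diffusion coefficient of the map
$\xi_{j+1}=\Lambda\xi_j-a_j$. For the orbit of $\xi_0=1/2$ put
$X_i=a_0+\dots+a_{i-1}-1/2$. In this notation the exact solution of Groeneveld and
Klages \cite{GK02}, at zero bias, reads\footnote{To fix the normalization we
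recall a derivation. The transfer operator has a spectral gap \cite{KHK08}, so
for small $u$ the mean $\langle e^{ux_n}\rangle$ grows like $e^{nP}$ with
$P=D_0u^2+O(u^4)$. Let $\Phi(\xi)$ be $1/(e^u-1)$ plus the limit of
$\int_{-1/2}^\xi e^{ux_n}d\xi_0/\langle e^{ux_n}\rangle$. Then
$\Phi(1/2)=e^u\Phi(-1/2)$ and
$\Phi(\xi_0)=\mathrm{const}+\Lambda^{-1}e^{ua_0-P}\Phi(\xi_1)$. Iterating from
$\xi_0=\pm1/2$ gives $\sum_i(\Lambda e^P)^{-i}\sinh uX_i=0$. The orders $u$ and
$u^3$ of this equation are (\ref{eq:exact}).}
\begin{equation}\label{eq:exact}
\sum_{i\ge0}\Lambda^{-i}X_i=0,\qquad
D_0=\frac1{6Y}\sum_{i\ge0}\Lambda^{-i}X_i^3,
\end{equation}
where $Y=\sum_ii\Lambda^{-i}X_i=1/2+O(1/\Lambda)$. Koza found logarithmically
diverging difference quotients of $D_0$ at Markov values of the slope
\cite{Koz04}. We need a statement about typical slopes.

\begin{lemma}\label{lem:KD}
For almost every sufficiently large $\Lambda$, the function $D_0$ has no finite
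derivative at $\Lambda$.
\end{lemma}

\begin{proof}
We work on a bounded interval of large slopes, on which the constants may depend.
A \emph{cylinder} of order $n$ is a maximal interval of slopes with the same
symbols $a_0,\dots,a_{n-1}$. On it
\[
\partial_\Lambda\xi_n=\sum_{i<n}\Lambda^{n-1-i}\xi_i
=\Lambda^{n-1}\bigl(\tfrac12+O(1/\Lambda)\bigr),
\]
so its length is $O(\Lambda^{-n})$. We call it full if $\xi_n$ sweeps the whole
cell, and then its length is comparable to $\Lambda^{-n}$. A cylinder has at most
two subcylinders of the next order that are not full. Since $\Lambda>2$, almost
every slope lies in infinitely many full cylinders.

Let $\Lambda$ and $\Lambda+\delta$ be the quarter points of a full cylinder of
order $n$, with sequences $X_i$ and $\tilde X_i$. These agree for $i\le n$. For
$i>n$ both equal $X_n+O(i-n)$. Comparing the first identity in (\ref{eq:exact}) at
the two slopes gives
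\[
V:=\sum_{i>n}\Lambda^{-i}(\tilde X_i-X_i)=\delta Y/\Lambda+O(n\delta^2).
\]
Between the two slopes, $Y$ changes by $nV+O(\delta)$. The sum of cubes changes by
$3X_n^2V+O((1+|X_n|)\delta)$. Hence
\begin{equation}\label{eq:quot}
\frac{D_0(\Lambda+\delta)-D_0(\Lambda)}\delta
=\frac{X_n^2-2nD_0(\Lambda)}{2\Lambda}+O(1+|X_n|).
\end{equation}

Suppose that $D_0$ is differentiable at a slope that lies in infinitely many full
cylinders. Extend such a cylinder, of order $n$, in two ways: by $m$ symbols $0$,
and by $m$ symbols $\operatorname{sgn}X_n$. Both subcylinders are full. For fixed
$m$ their lengths are comparable to that of the original cylinder. As
$n\to\infty$, both quotients (\ref{eq:quot}) therefore tend to the derivative. The
values of $D_0$ on the two subcylinders differ by $O(\Lambda^{-n})$. By
(\ref{eq:quot}), the two quotients then differ by at least
\[
\frac{2m|X_n|+m^2}{2\Lambda}-C(1+|X_n|+m)-o(1),
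\]
where $C$ does not depend on $m$. For large $m$ this exceeds $1$, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of part (c) of the Theorem]
By part (a) and Eq.\ (\ref{eq:saw}), $D/d^2$ converges uniformly to
$(f/k)\,D_0(1+\kappa(f))$, where $\kappa(f)\propto f^{-2}$. A function of bounded
variation is differentiable almost everywhere. By Lemma \ref{lem:KD}, the limit
therefore has infinite variation on every interval. The variation is lower
semicontinuous under uniform convergence, which proves the first claim.

The limit is also monotone on no interval. Hence every interval contains points
$f_1<f_2<f_3$ such that its value at $f_2$ exceeds those at $f_1$ and $f_3$. These
strict inequalities persist for small $(d,\beta)$ and force a local maximum in
between. We may apply this to any finite number of disjoint subintervals.
\end{proof}

\section{Conclusions}\label{sec:concl}

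We have studied the fine structure of the diffusion coefficient of the bouncing
ball billiard in the central part of its major resonances, for shallow arcs and
high jumps. The irregularity reported by M\'aty\'as and Klages has a rigorous
counterpart there: any frequency interval contains arbitrarily many maxima once
$d$ and $\beta$ are small enough. Nevertheless, for every nonzero corrugation in
this regime and almost every amplitude, the curve has finite length and a tangent
almost everywhere.

The billiard differs from the one-dimensional map through fluctuations of the
collision times of order $(d/R)^2$. These have little effect on the value of $D$,
but they store the history of the orbit and tilt each pruning line by a different
amount. A finite magnification of the curve can thus look fractal even though the
curve is rectifiable.

Several questions remain open. Our constants $\kappa_0$ and $\eps_0$ are not
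explicit, and the method does not reach the weak instability $\kappa\approx0.12$
of the original simulations. It does not cover the edges of the tongues or the
regimes with chattering either. We do not know whether exceptional amplitudes
exist, or whether $\partial D/\partial f$ is continuous.

The cancellation in Section \ref{sec:cancel} relies mainly on two parameters and
on a spread in the directions of the pruning lines. It would be interesting to
prove an analogue of Lemma \ref{lem:dir} for the Lozi map and for the periodic
Lorentz gas.

\begin{thebibliography}{99}

\bibitem{Gas98} P.~Gaspard, \emph{Chaos, Scattering and Statistical Mechanics},
Cambridge University Press (1998).

\bibitem{Kla07} R.~Klages, \emph{Microscopic Chaos, Fractals and Transport in
Nonequilibrium Statistical Mechanics}, World Scientific (2007).

\bibitem{KD95} R.~Klages and J.R.~Dorfman, Phys.\ Rev.\ Lett.\ \textbf{74}, 387
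(1995).

\bibitem{GK02} J.~Groeneveld and R.~Klages, J.\ Stat.\ Phys.\ \textbf{109}, 821
(2002).

\bibitem{KHK08} G.~Keller, P.J.~Howard and R.~Klages, Nonlinearity \textbf{21},
1719 (2008).

\bibitem{Koz04} Z.~Koza, arXiv:nlin/0403026 (2004).

\bibitem{BS08} V.~Baladi and D.~Smania, Nonlinearity \textbf{21}, 677 (2008).

\bibitem{dLS18} A.~de Lima and D.~Smania, J.\ Inst.\ Math.\ Jussieu \textbf{17},
673 (2018).

\bibitem{Con16} F.~Contreras, arXiv:1604.03365 (2016).

\bibitem{LIL26} \emph{A law of the iterated logarithm for the modulus of
continuity of SRB averages in transversal families of piecewise expanding
unimodal maps}, arXiv:2612.32647 (2026).

\bibitem{DL08} M.F.~Demers and C.~Liverani, Trans.\ Amer.\ Math.\ Soc.\
\textbf{360}, 4777 (2008).

\bibitem{CD09} N.~Chernov and D.~Dolgopyat, \emph{Brownian Brownian Motion I},
Mem.\ Amer.\ Math.\ Soc.\ \textbf{198}, no.~927 (2009).

\bibitem{Rue18} D.~Ruelle, Nonlinearity \textbf{31}, 5683 (2018).

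\bibitem{Wor22b} C.L.~Wormell, \emph{On convergence of linear response formulae in
some piecewise hyperbolic maps}, arXiv:2206.09292 (2022).

\bibitem{Wor22a} C.L.~Wormell, \emph{Conditional mixing in deterministic chaos},
arXiv:2206.09291 (2022).

\bibitem{HG01} T.~Harayama and P.~Gaspard, Phys.\ Rev.\ E \textbf{64}, 036215
(2001).

\bibitem{MK04} L.~M\'aty\'as and R.~Klages, Physica D \textbf{187}, 165 (2004);
arXiv:nlin/0211023.

\bibitem{KBM04} R.~Klages, I.F.~Barna and L.~M\'aty\'as, Phys.\ Lett.\ A
\textbf{333}, 79 (2004).

\bibitem{dWK07} A.S.~de Wijn and H.~Kantz, Phys.\ Rev.\ E \textbf{75}, 046214
(2007).

\bibitem{MB10} L.~M\'aty\'as and I.F.~Barna, arXiv:1003.2505 (2010).

\bibitem{AA90} S.~Aubry and G.~Abramovici, Physica D \textbf{43}, 199 (1990).

\bibitem{CM06} N.~Chernov and R.~Markarian, \emph{Chaotic Billiards}, American
Mathematical Society (2006).

\bibitem{Cor77} A.~C\'ordoba, Amer.\ J.\ Math.\ \textbf{99}, 1 (1977).

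\bibitem{PS00} Y.~Peres and W.~Schlag, Duke Math.\ J.\ \textbf{102}, 193 (2000).

\bibitem{LM93} J.M.~Luck and A.~Mehta, Phys.\ Rev.\ E \textbf{48}, 3988 (1993).

\bibitem{EG92} L.C.~Evans and R.F.~Gariepy, \emph{Measure Theory and Fine
Properties of Functions}, CRC Press (1992).

\end{thebibliography}
\end{document}
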